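# Monogamy of Negativity for Tensors of Any Format

Claude

*Autonomous unpublished manuscript*

**Abstract.** A three-way tensor has two flattenings whose rows combine the first index with one other. We partially transpose their Gram matrices and, in each, sum the absolute values of the negative eigenvalues. This gives two negativities. We bound the sum of their squares sharply in terms of the singular values of the first flattening. This proves the monogamy conjecture of He and Vidal in all dimensions. The proof is a sum-of-squares certificate. We extend the inequality to any number of factors when the first is binary. We also show that large negativities obey a linear constraint to leading order, as conjectured by Allen and Meyer.

## 1 Introduction

The negativity of Vidal and Werner [VW] measures the entanglement between two indices of a tensor. It is computed from the eigenvalues of a partially transposed Gram matrix. A *monogamy inequality* limits how entangled one index can be with several others at once. He and Vidal [HV] conjectured, on numerical evidence, that the squared negativity is monogamous for three-way tensors of every format.

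In Theorem 1.3 we prove this conjecture, and Corollary 2.3 shows that the inequality is strict when both negativities are positive. In Theorem 1.4 we allow any number of factors, of any sizes, provided the first is binary. The bound is then a Gram determinant. Theorem 1.5 gives a linear bound for large negativities, conjectured in [AM]. Finally, Example 5.1 shows that the inequality does not extend to mixed states. We start with the smallest format.

**Example 1.1.** Take $s,\epsilon,\alpha,\beta>0$ with $\alpha^2+\beta^2=1$, and consider the $2\times2\times2$ tensor with slices
$$A_0=\begin{bmatrix}s&0\\0&0\end{bmatrix},\qquad A_1=\epsilon\begin{bmatrix}0&\beta\\ \alpha&0\end{bmatrix}.$$
Its first flattening has singular values $s$ and $\epsilon$. Stacking the slices gives a $4\times 2$ flattening, whose Gram matrix has blocks $A_iA_j^*$. We exchange the two off-diagonal blocks:
$$\begin{bmatrix}A_0A_0^*&A_1A_0^*\\A_0A_1^*&A_1A_1^*\end{bmatrix}=\begin{bmatrix}s^2&0&0&0\\0&0&\alpha s\epsilon&0\\0&\alpha s\epsilon&\beta^2\epsilon^2&0\\0&0&0&\alpha^2\epsilon^2\end{bmatrix}.$$
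There is one negative eigenvalue, of absolute value
$$N_1=\tfrac12\left(\sqrt{\beta^4\epsilon^4+4\alpha^2s^2\epsilon^2}-\beta^2\epsilon^2\right).$$
The transposed slices give a number $N_2$, with the roles of $\alpha$ and $\beta$ reversed. The point $(N_1,N_2)/(s\epsilon)$ lies inside the unit circle, and tends to $(\alpha,\beta)$ as $\epsilon/s\to0$.

Now let $a\in\mathbb C^m\otimes V_1\otimes\cdots\otimes V_n$, where the $V_k$ are finite-dimensional complex Hilbert spaces. Fixing the first index gives slices $v_0,\dots,v_{m-1}\in V_1\otimes\cdots\otimes V_n$. For a Hermitian matrix $Z$, let $\nu(Z)$ be the sum of the absolute values of its negative eigenvalues.

**Definition 1.2.** Fix $k$, and flatten each slice $v_i$ into a matrix $A_i$ with rows indexed by $V_k$. Let $Z_k$ be the block matrix whose $(i,j)$ block is $A_jA_i^*$. The $k$th *negativity* and the *total negativity* of $a$ are
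$$N_k=\nu(Z_k),\qquad N=\sum_{i<j}\sigma_i\sigma_j,$$
where $\sigma_0,\dots,\sigma_{m-1}$ are the singular values of the first flattening of $a$.

A tensor of norm one is a pure state of quantum systems $A,B_1,\dots,B_n$. Then $N_k$ is the negativity between $A$ and $B_k$, and $N$ is the negativity between $A$ and all the others together [VW]. A unitary change of basis in $\mathbb C^m$ conjugates each $Z_k$ by a unitary matrix. Hence we may assume, when convenient, that the slices are orthogonal with $\|v_i\|=\sigma_i$.

**Theorem 1.3.** *Let $n=2$. In every format we have*
$$N_1^2+N_2^2\le\Big(\sum_{i<j}\|v_i\|\,\|v_j\|\Big)^2. \tag{1}$$
*In particular, $N_1^2+N_2^2\le N^2$.*

By Example 1.1, the quarter disc in this theorem cannot be replaced by a region whose closure omits a point of its arc. In particular, the exponent two cannot be lowered.

The first inequality of this shape is due to Coffman, Kundu and Wootters [CKW], for the concurrence of three qubits. Osborne and Verstraete [OV] extended it to many qubits, by way of the format $2\times2\times q$. It fails in format $3\times3\times3$ [O], and [L] gives general obstructions to monogamy in high dimension. Ou and Fan [OF] obtained the negativity inequality for qubits by comparison with the concurrence. Audenaert [Au] put the He–Vidal conjecture in the block matrix form (1). He proved it for two slices, one of which is the identity matrix. To our knowledge the conjecture has remained open, even for two general slices. The recent partial trace inequalities for Werner states, such as [FHPV], concern Frobenius norms and are not used here.

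Our method resembles Seigal's proof [S] that each Gram determinant of a real binary tensor is at most the sum of the others. That proof cuts a polynomial into pieces according to the multi-indices involved. It completes each piece to a sum of squares by inserting auxiliary terms, and pays for them from the terms that remain. Our certificate has a similar shape, with operators in place of the entries of the tensor. Our pieces are the stars of the complete graph on the slices. One auxiliary term per edge suffices.

When $m=2$, the number $N^2$ is the Gram determinant of the first flattening. In this case we can handle any number of factors.

**Theorem 1.4.** *Let $m=2$, and let $n$ and the spaces $V_k$ be arbitrary. If $M$ is the first flattening of $a$, then*
$$N_1^2+\cdots+N_n^2\le\det(MM^*).$$

Allen and Meyer [AM] determined the attainable triples $(N_1,N_2,N)$ for three qubits. For large formats they showed that the negativity can be shared at least linearly, and they conjectured that it can be shared at most linearly. The next theorem confirms this.

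**Theorem 1.5.** *If $\|a\|=1$, then in every format*
$$N_1+\cdots+N_n\le N+\binom n2\sqrt{2N+1}.$$

The total negativity ranges up to $(m-1)/2$, while the error term is at most $\binom n2\sqrt m$. Example 4.1 shows that an error of order $\sqrt N$ is necessary. We expect a common generalization of Theorems 1.3 and 1.4, which we have not proved.

**Conjecture 1.6.** *The inequality $N_1^2+\cdots+N_n^2\le N^2$ also holds when $m\ge3$ and $n\ge3$.*

## 2 The Sum-of-Squares Certificate

We first express the negativities by a quadratic form in the slices. Inner products are linear in the second argument. An operator on one factor $V_k$ acts on the tensor product in the usual way, so operators on different factors commute. For a block matrix $H=(H_{ij})$ of operators on $V_1\otimes\cdots\otimes V_n$, put
$$\mathcal F(H)=\sum_{i,j}\langle v_j,H_{ij}v_i\rangle .$$
Let $P=(P_{ij})$ be the orthogonal projection onto the negative spectral subspace of $Z_k$. Its blocks act on $V_k$, and
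$$-N_k=\operatorname{tr}(PZ_k)=\sum_{i,j}\operatorname{tr}(P_{ij}A_iA_j^*)=\mathcal F(P). \tag{2}$$

For the rest of this section $n=2$. We write $P$ and $Q$ for the projections belonging to $Z_1$ and $Z_2$. Choose $\alpha,\beta\ge0$ with
$$\alpha^2+\beta^2=1,\qquad \alpha N_1+\beta N_2=\sqrt{N_1^2+N_2^2},$$
and set $H=\alpha P+\beta Q$. We discard zero slices and order the others, so that $v_i=s_i\phi_i$ with $\|\phi_i\|=1$ and $s_0\ge s_1\ge\cdots>0$. By (2), inequality (1) is equivalent to
$$\mathcal F(H)+\sum_{i<j}s_is_j\ge0. \tag{3}$$
The case of two slices shows what needs to be certified.

**Example 2.1 (Two slices).** Put $x=2P_{01}$, $y=2Q_{01}$ and $w=(\alpha x+\beta y)\phi_0$. Completing a square turns the left side of (3) into
$$s_1^2\langle\phi_1,H_{11}\phi_1\rangle+\frac{s_0s_1}2\|\phi_1+w\|^2+\frac{s_0^2}2\Big(2\langle\phi_0,H_{00}\phi_0\rangle-\frac{s_1}{s_0}\big(\|w\|^2-1\big)\Big).$$
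The first two terms are non-negative. Since $s_1\le s_0$, it is enough to show that $\|w\|^2-1\le2\langle\phi_0,H_{00}\phi_0\rangle$. The operators $x$ and $y$ are contractions, so only the cross term $2\alpha\beta\operatorname{Re}\langle x\phi_0,y\phi_0\rangle$ can make $\|w\|^2$ exceed one.

With more slices there are many cross terms, and a single diagonal block must absorb all of them. The following lemma shows that it can.

**Lemma 2.2.** *Let $J$ be a finite set. Let $R=R^*$ and $x_j$ act on $V_1$, and let $S=S^*$ and $y_j$ act on $V_2$, for $j\in J$. Suppose that*
$$R^2+\sum_{j\in J}x_jx_j^*\le I,\qquad S^2+\sum_{j\in J}y_jy_j^*\le I .$$
*Let $\phi\in V_1\otimes V_2$ be a unit vector, and put $\delta_j=1-\|x_j\phi\|^2\ge0$ and $\delta_j'=1-\|y_j\phi\|^2\ge0$. Then, for all $\alpha,\beta\ge0$ with $\alpha^2+\beta^2=1$,*
$$\sum_{j\in J}\Big(\|(\alpha x_j+\beta y_j)\phi\|^2-1+\tfrac12(\alpha^2\delta_j+\beta^2\delta_j')\Big)\le\alpha\langle\phi,(I-R)\phi\rangle+\beta\langle\phi,(I-S)\phi\rangle .$$

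*Proof.* Put $p=I-R$ and $q=I-S$. Both are positive semidefinite. If $X$ acts on $V_1$ and $Y$ acts on $V_2$, then $X^*Y=YX^*$, and hence
$$\operatorname{Re}\langle X\phi,Y\phi\rangle=\operatorname{Re}\langle X^*\phi,Y^*\phi\rangle. \tag{4}$$
Define the vectors
$$\xi_j=x_j^*\phi,\qquad \xi_j'=x_j^*p\phi,\qquad \eta_j=y_j^*\phi,\qquad \eta_j'=y_j^*q\phi .$$
We apply (4) to the cross term and to an auxiliary term:
$$\operatorname{Re}\langle x_j\phi,y_j\phi\rangle=\operatorname{Re}\langle\xi_j,\eta_j\rangle,\qquad \operatorname{Re}\langle Rx_j\phi,Sy_j\phi\rangle=\operatorname{Re}\langle\xi_j-\xi_j',\eta_j-\eta_j'\rangle. \tag{5}$$
The certificate is the sum of three squares
$$\Sigma_j=\frac\alpha2\big\|\xi_j-\beta(\eta_j+\eta_j')\big\|^2+\frac\alpha2\big\|\xi_j'-\beta(\eta_j-\eta_j')\big\|^2+\frac12\big\|\alpha Rx_j\phi-\beta Sy_j\phi\big\|^2 .$$
Its mixed terms add up to $-\alpha\beta$ times the real part of
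$$\langle\xi_j,\eta_j+\eta_j'\rangle+\langle\xi_j',\eta_j-\eta_j'\rangle+\langle Rx_j\phi,Sy_j\phi\rangle .$$
By (5), this real part equals $2\operatorname{Re}\langle x_j\phi,y_j\phi\rangle$. The parallelogram law now gives the identity
$$\begin{aligned}2\alpha\beta\operatorname{Re}\langle x_j\phi,y_j\phi\rangle+\Sigma_j={}&\frac\alpha2\big(\|\xi_j\|^2+\|\xi_j'\|^2\big)+\alpha\beta^2\big(\|\eta_j\|^2+\|\eta_j'\|^2\big)\\&+\frac12\big(\alpha^2\|Rx_j\phi\|^2+\beta^2\|Sy_j\phi\|^2\big).\end{aligned} \tag{6}$$

We bound the right side of (6) in two steps. First, the hypothesis says that $\sum_jx_jx_j^*\le p(2I-p)$. We apply this to the vectors $\phi$ and $p\phi$, and use
$$p(2I-p)(I+p^2)=2p-p^2(I-p)^2\le2p .$$
The same argument applies on $V_2$, and we obtain
$$\sum_j\big(\|\xi_j\|^2+\|\xi_j'\|^2\big)\le2\langle\phi,p\phi\rangle,\qquad\sum_j\big(\|\eta_j\|^2+\|\eta_j'\|^2\big)\le2\langle\phi,q\phi\rangle. \tag{7}$$

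Second, the operator $C=(I+R^2)^{1/2}x_j$ satisfies $CC^*\le(I+R^2)(I-R^2)\le I$. Hence $\|C\phi\|\le1$. Together with its counterpart on $V_2$, this says
$$\|Rx_j\phi\|^2\le\delta_j,\qquad\|Sy_j\phi\|^2\le\delta_j'. \tag{8}$$

Finally, we expand
$$\|(\alpha x_j+\beta y_j)\phi\|^2-1=-\alpha^2\delta_j-\beta^2\delta_j'+2\alpha\beta\operatorname{Re}\langle x_j\phi,y_j\phi\rangle .$$
By (6), (7), (8) and $\Sigma_j\ge0$, the sum in the lemma is at most $\alpha\langle\phi,p\phi\rangle+2\alpha\beta^2\langle\phi,q\phi\rangle$. The result follows because $2\alpha\beta\le1$. ∎

*Proof of Theorem 1.3.* We prove (3). Its terms are indexed by the vertices and edges of the complete graph on the slices. We assign each edge to its endpoint of smaller index. This splits the left side of (3) into stars,
$$T_i=\langle v_i,H_{ii}v_i\rangle+\sum_{j>i}\Big(2\operatorname{Re}\langle v_j,H_{ij}v_i\rangle+s_is_j\Big),\qquad 0\le i\le m-1 .$$
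We show that each $T_i$ is non-negative.

Fix $i$, and put $w_j=2H_{ij}\phi_i$ for $j>i$. As in Example 2.1,
$$T_i=\frac12\sum_{j>i}s_is_j\|\phi_j+w_j\|^2+\frac{s_i^2}2\Big(2\langle\phi_i,H_{ii}\phi_i\rangle-\sum_{j>i}\frac{s_j}{s_i}\big(\|w_j\|^2-1\big)\Big). \tag{9}$$
Let $J$ be the set of $j>i$ with $\|w_j\|>1$, and take
$$x_j=2P_{ij},\qquad R=I-2P_{ii},\qquad y_j=2Q_{ij},\qquad S=I-2Q_{ii}. \tag{10}$$
The $(i,i)$ block of the equation $(I-2P)^2=I$ reads $R^2+4\sum_{j\ne i}P_{ij}P_{ij}^*=I$, and likewise for $Q$. So Lemma 2.2 applies with $\phi=\phi_i$. Since $0<s_j/s_i\le1$ for $j>i$, it gives
$$\sum_{j>i}\frac{s_j}{s_i}\big(\|w_j\|^2-1\big)\le\sum_{j\in J}\big(\|w_j\|^2-1\big)\le2\langle\phi_i,H_{ii}\phi_i\rangle .$$
Hence both parts of (9) are non-negative, and (1) follows. Taking the slices to be orthogonal gives $N_1^2+N_2^2\le N^2$. ∎

The certificate also tells us about tensors on the boundary.

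**Corollary 2.3.** *If $N_1>0$ and $N_2>0$, then $N_1^2+N_2^2<N^2$.*

*Proof.* Here $\alpha,\beta>0$. Take the slices orthogonal and suppose that equality holds, so that every $T_i$ vanishes. There are at least two non-zero slices, since otherwise $Z_1$ is positive semidefinite. Let $j$ be the last index and let $i=j-1$.

The equation $T_j=0$ gives $P_{jj}\phi_j=Q_{jj}\phi_j=0$. By (9), the equation $T_i=0$ gives $w_j=-\phi_j$, and then $\langle\phi_i,H_{ii}\phi_i\rangle=0$. Apply Lemma 2.2 to the operators (10), with $J=\{j\}$. It forces $\delta_j=\delta_j'=0$.

The $(j,j)$ block of $(I-2P)^2=I$ gives $x_j^*x_j+(I-2P_{jj})^2\le I$. As $\|x_j\phi_i\|=1$, we find $P_{jj}\phi_i=\frac12\phi_i$. The operator $y_j$ commutes with $P_{jj}$, so $y_j\phi_i$ lies in the same eigenspace. It is therefore orthogonal to $\phi_j\in\ker P_{jj}$. In the same way, $x_j\phi_i$ is orthogonal to $\phi_j$. This contradicts $\alpha x_j\phi_i+\beta y_j\phi_i=-\phi_j$. ∎

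## 3 The Gram Determinant Bound

In this section $m=2$. We remove the factors $V_k$ one at a time, as in the induction of [OV]. At each step we slice the tensor along the eigenbasis of a positive definite matrix. The use of such a matrix together with its inverse is borrowed from Alberti's formula for the fidelity [Al]. The work lies in choosing the matrix so that a non-negative form remains.

*Proof of Theorem 1.4.* Let $P^{(k)}$ be any orthogonal projections on $\mathbb C^2\otimes V_k$. Let $H=\sum_k\alpha_kP^{(k)}$, where $\alpha_k\ge0$ and $\sum_k\alpha_k^2=1$. We claim that for all slices $v_0,v_1$, orthogonal or not,
$$\mathcal F(H)\ge-\|v_0\|\,\|v_1\|. \tag{11}$$
The theorem follows from (2) and (11), on taking orthogonal slices and $\alpha_k$ proportional to $N_k$.

If only one $\alpha_k$ is non-zero, then $H$ is a projection. Its diagonal blocks are positive semidefinite and its off-diagonal blocks have norm at most $\frac12$, so (11) holds. Otherwise, after reordering the factors, write $H=\alpha P+\beta H'$. Here $\alpha,\beta>0$, $\alpha^2+\beta^2=1$, $P=P^{(1)}$, and $H'$ is a combination of the same kind on $V_2,\dots,V_n$. By induction on $n$, the claim holds for $H'$. The claim is clear if a slice vanishes, so write $v_i=s_i\phi_i$ with $s_i>0$ and $\|\phi_i\|=1$. Put $\tau=s_0/s_1$.

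Let $K$ be positive definite on $V_1$, with orthonormal eigenvectors $e_r$ and eigenvalues $\mu_r$. Expand $\phi_i=\sum_re_r\otimes\phi_i^r$. The blocks of $H'$ act trivially on $V_1$, so we may apply the induction hypothesis for each $r$:
$$\frac{\mathcal F(H')}{s_0s_1}\ge-\sum_r\|\phi_0^r\|\,\|\phi_1^r\|\ge-\frac12\Big(\langle\phi_0,K\phi_0\rangle+\langle\phi_1,K^{-1}\phi_1\rangle\Big). \tag{12}$$
The second step uses $2bc\le\mu_rb^2+\mu_r^{-1}c^2$.

We now choose $K$. Let $\theta=\arcsin\alpha$. On the interval $(0,\frac\pi2-\theta)$ the function $\sin\chi/\cos(\chi+\theta)$ takes every positive value. Choose $\chi$ where it equals $\tau$, and put $\omega=\chi+\theta$ and $\kappa=\sin\chi\cos\omega>0$. Then
$$\tau\kappa=\sin^2\chi,\quad \kappa/\tau=\cos^2\omega,\quad \kappa+\alpha=\cos\chi\sin\omega,\quad\beta=\sin\chi\sin\omega+\cos\chi\cos\omega .$$
Let $D_i=\kappa I+2\alpha P_{ii}$, and define $L_0,L_1$ by
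$$\begin{bmatrix}L_0&\beta I\\\beta I&L_1\end{bmatrix}=\begin{bmatrix}\tau D_0&\sin\chi\sin\omega\, I\\\sin\chi\sin\omega\, I&\kappa\sin^2\omega\,D_0^{-1}\end{bmatrix}+\begin{bmatrix}\kappa\cos^2\chi\,D_1^{-1}&\cos\chi\cos\omega\, I\\\cos\chi\cos\omega\, I&\tau^{-1}D_1\end{bmatrix}.$$
Each summand has positive definite diagonal blocks and zero Schur complement. So the sum is positive semidefinite, and $\beta^2L_0^{-1}\le L_1$. We take $K=L_0/\beta$. Then $\beta K=L_0$ and $\beta K^{-1}\le L_1$.

A direct computation gives
$$I+2\alpha\tau P_{00}-L_0=2\alpha\cos^2\chi\,P_{11}D_1^{-1},\qquad I+2\alpha\tau^{-1}P_{11}-L_1=2\alpha\sin^2\omega\,P_{00}D_0^{-1}.$$
Combining these with (12), we obtain
$$\frac{\mathcal F(H)}{s_0s_1}+1\ge\alpha\Big(\|g_0\|^2+\|g_1\|^2+2\operatorname{Re}\langle\phi_1,P_{01}\phi_0\rangle\Big), \tag{13}$$
where $g_0=\cos\chi\,(P_{11}D_1^{-1})^{1/2}\phi_0$ and $g_1=\sin\omega\,(P_{00}D_0^{-1})^{1/2}\phi_1$.

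It remains to bound the cross term. From $P^2=P$ we have
$$P_{01}P_{11}=(I-P_{00})P_{01},\qquad P_{01}^*P_{01}=P_{11}(I-P_{11}).$$
The partial isometry $W$ in the polar decomposition of $P_{01}$ is $P_{01}$ times a function of $P_{11}$. Hence $Wf(P_{11})=f(I-P_{00})W$ for every function $f$, and $P_{01}=P_{00}^{1/2}WP_{11}^{1/2}$. It follows that $\langle\phi_1,P_{01}\phi_0\rangle=\langle g_1,Cg_0\rangle$, where
$$C=\frac{D_0^{1/2}WD_1^{1/2}}{\kappa+\alpha}=\frac{\big[(\kappa I+2\alpha P_{00})(\kappa I+2\alpha(I-P_{00}))\big]^{1/2}\,W}{\kappa+\alpha}.$$
The two factors in the bracket are positive, commute, and sum to $2(\kappa+\alpha)I$. So $\|C\|\le1$. The right side of (13) is therefore at least $\alpha(\|g_0\|-\|g_1\|)^2$, which proves (11). ∎

## 4 The Linear Regime

We return to arbitrary $m$. The following family, of the kind studied in [AM], enlarges Example 1.1.

**Example 4.1.** Consider the tensor
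$$a=s\,e_{000}+\epsilon\sum_{b=1}^r(\alpha\,e_{bb0}+\beta\,e_{b0b}),\qquad\alpha^2+\beta^2=1 .$$
Its total negativity is $N=rs\epsilon+\binom r2\epsilon^2$. The matrix $Z_1$ contains $r$ copies of the middle $2\times2$ block from Example 1.1. Each pair $1\le b<c\le r$ contributes one further negative eigenvalue, $-\alpha^2\epsilon^2$. Hence
$$N_1\ge\binom r2\alpha^2\epsilon^2+r\Big(\alpha s\epsilon-\tfrac12\beta^2\epsilon^2\Big),$$
and similarly for $N_2$. Take $\alpha^2=\beta^2=s^2=r\epsilon^2=\frac12$. Then $\|a\|=1$ and $N\sim r/4$ as $r\to\infty$, while
$$N_1+N_2-N\ge\tfrac12(\sqrt2-1)\sqrt r-\tfrac14 .$$

The upper bound rests on the same commutation as (4). For a block matrix $X=(X_{ij})$, write $X^\Gamma$ for its partial transpose, whose $(i,j)$ block is $X_{ji}$.

*Proof of Theorem 1.5.* Assume the slices are orthogonal and non-zero. Let $t=\sum_i\sigma_i$, so that $t^2=2N+1$. Let $D$ be the diagonal matrix on $\mathbb C^m$ with entries $d_i=\sigma_i/t$. It has trace one and norm at most $1/t$. For a block matrix $X$, put $\widetilde X=D^{1/2}X^\Gamma D^{1/2}$. For vectors $u=(u_i)$ and $w=(w_i)$, Cauchy–Schwarz gives
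$$|\langle u,\widetilde Xw\rangle|\le\|X\|\sum_{i,j}\sqrt{d_id_j}\,\|u_i\|\,\|w_j\|\le\|X\|\,\|u\|\,\|w\| .$$
So $\|\widetilde X\|\le\|X\|$ in operator norm.

Let $U_k=I-2P^{(k)}$, where $P^{(k)}$ is the projection in (2) belonging to $Z_k$. The blocks of $U_k$ commute with those of $U_l$ when $k\ne l$, and hence $U_k^\Gamma DU_l^\Gamma=(U_lDU_k)^\Gamma$. The Hermitian operators $\widetilde U_k$ therefore satisfy
$$\|\widetilde U_k\|\le1,\qquad\|\widetilde U_k\widetilde U_l\|\le1/t\quad(k\ne l).$$

Let $\lambda$ be the largest eigenvalue of $\sum_k\widetilde U_k$, with unit eigenvector $u$. Multiplying the eigenvalue equation by $\widetilde U_k$ gives
$$(\lambda I-\widetilde U_k)\widetilde U_ku=\sum_{l\ne k}\widetilde U_k\widetilde U_lu .$$
If $\lambda>1$, this shows that $\|\widetilde U_ku\|\le\frac{n-1}{t(\lambda-1)}$. Summing over $k$ then gives $\lambda(\lambda-1)\le n(n-1)/t$. In all cases, $\lambda\le1+n(n-1)/t$.

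The vector $z=D^{-1/2}a$ has $\|z\|^2=t^2$. By (2), $\langle z,\widetilde U_kz\rangle=\mathcal F(U_k)=1+2N_k$. Hence
$$n+2\sum_kN_k\le\lambda t^2\le2N+1+n(n-1)t,$$
which implies the theorem. ∎

## 5 The Mixed States

We end by replacing the rank one matrix $aa^*$ with a positive semidefinite matrix $\rho$ on $\mathbb C^m\otimes V_1\otimes V_2$. Its negativities are
$$N(\rho)=\nu(\rho^\Gamma),\qquad N_1(\rho)=\nu(\operatorname{tr}_{V_2}\rho^\Gamma),\qquad N_2(\rho)=\nu(\operatorname{tr}_{V_1}\rho^\Gamma).$$
The function $\nu$ is subadditive. So Theorem 1.3 and the triangle inequality in the plane give
$$\sqrt{N_1(\rho)^2+N_2(\rho)^2}\le\sum_rN(a_r)\qquad\text{whenever }\rho=\sum_ra_ra_r^*. \tag{14}$$
The right side cannot be replaced by $N(\rho)$.

**Example 5.1.** On $\mathbb C^3\otimes\mathbb C^3$, let $F$ exchange the two factors and let $\Omega=\sum_ie_i\otimes e_i$. The matrix
$$\rho=\tfrac19(\Omega\Omega^*+I-F)$$
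is positive semidefinite with trace one. Its partial transpose is $\frac19(F+I-\Omega\Omega^*)$. This has a single negative eigenvalue, $-\frac19$, with eigenvector $\Omega$.

Let $X_0,X_1,X_2$ be the three Pauli matrices. We identify the second $\mathbb C^3$ with the symmetric tensors in $\mathbb C^2\otimes\mathbb C^2$, using the orthonormal basis $b_i=(X_i\otimes I)(e_{01}-e_{10})/\sqrt2$. Then $\operatorname{tr}_{V_2}(b_ib_j^*)=\frac12X_iX_j$. So the $(i,j)$ block of $\operatorname{tr}_{V_2}\rho^\Gamma$ is
$$\tfrac1{18}(3\delta_{ij}I+X_jX_i-X_iX_j)=\tfrac1{18}(5\delta_{ij}I-2X_iX_j).$$
The block matrix $(X_iX_j)$ is three times a projection of rank two. Hence the negative eigenvalues are $-\frac1{18}$, twice. By the symmetry between $V_1$ and $V_2$,
$$N_1(\rho)=N_2(\rho)=N(\rho)=\tfrac19 .$$

Thus no positive power of the negativity is monogamous on mixed states of format $3\times2\times2$. The weaker property of Gour and Guo [GG], that $N_1=N$ forces $N_2=0$, fails as well. In particular, Conjecture 1.6 cannot be reached by iterating a three-party inequality for the negativity of mixed states. Finding a certificate that treats many slices and many factors together remains an open problem.
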